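\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{definition}{Definition}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Radon Transforms on Grassmannians, the Pieri Rule, and Sharp Norm Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Radon transform $R$ averages a function of $j$-dimensional subspaces of $\R^n$ over those that lie in a given $k$-dimensional subspace.
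For $j=1$, the inequalities of Busemann, Busemann--Straus and Grinberg say that $R\colon L^{n/k}\to L^{n/j}$ has norm one.
Rubin conjectured the corresponding sharp estimate for all $j<k$.

We prove this conjecture over the real numbers, the complex numbers and the quaternions, and we find all extremal functions.
As applications we determine every $L^p\to L^q$ norm of $R$, prove a sharp inequality on partial flag manifolds, and obtain the best constant for the $(j,k)$-plane transform on affine Grassmannians.
The last result extends the theorems of Christ and Drouot for $j=0$.

The algebraic part of the proof follows a method that Chen and Sahi used for interpolation polynomials.
The Radon transform is diagonal on Jack polynomials, its spectrum is monotone in the containment order, and its commutator with the Pieri operator involves only adjacent partitions.
A second variation argument shows that this commutator annihilates every suitably normalized maximizer, and positivity of the adjacent coefficients then forces the maximizer to be constant.
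\end{abstract}
\begin{keyword}
Radon transform \sep Grassmannians \sep Busemann intersection inequality \sep Jack polynomials \sep Pieri rule \sep sharp constants
\end{keyword}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many inequalities in integral geometry are norm estimates for Radon transforms.
The strongest ones are invariant under the whole linear group, although the transform is defined using a Euclidean structure.
The basic example is Busemann's inequality for the hyperplane sections of a body.

For transforms of functions of points or lines, the sharp constants can be found by symmetrization.
For functions of higher-dimensional subspaces no comparable symmetrization is available.
In this paper we find the sharp constants in all ranks by a different route, which passes through Jack polynomials.
We state the inequalities first, and then the results on partitions on which they rest.

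\subsection{The Sharp Inequality}

Let $\K$ be $\R$, $\mathbb C$ or $\mathbb H$.
Write $G_i$ for the Grassmannian of $i$-dimensional subspaces of $\K^n$, with its invariant probability measure.
For $1\leqslant j<k\leqslant n-1$, the \textbf{Radon transform} of a function $f$ on $G_j$ is
\begin{equation*}
 Rf(F)=\int_{E\subset F}f(E)\,dE,\qquad F\in G_k,
\end{equation*}
where $dE$ is the invariant probability measure on the $j$-dimensional subspaces of $F$.
For $S\in GL_n(\K)$, let $J_S(E)$ be the factor by which $S$ multiplies real Lebesgue measure on the subspace $E$.

\begin{thmx}[Sharp Inequality]\label{thm:main}
For every $f\in L^{n/k}(G_j)$,
\begin{equation}\label{eqn:main}
 \|Rf\|_{L^{n/j}(G_k)}\leqslant\|f\|_{L^{n/k}(G_j)}.
\end{equation}
Equality holds if and only if $f=c\,J_S^{-k}$ almost everywhere, for some constant $c$ and some $S\in GL_n(\K)$.
\end{thmx}

Take $\K=\R$ and $j=1$, and let $f$ be the $k$th power of the radial function of a symmetric star body.
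Then \eqref{eqn:main} is Busemann's inequality \cite{Bus} for $k=n-1$, and the inequality of Busemann--Straus \cite{BS} and Grinberg \cite{Gr91} for general $k$.
The case $k=n-1$ with $j$ arbitrary follows from these by duality.
The estimate for general $j<k$ over $\R$ was conjectured by Rubin \cite{Ru19}, in his study of the $(j,k)$-plane transform and its compact version.
To our knowledge it was open whenever $2\leqslant j<k\leqslant n-2$.

Here is the affine form of the conjecture.
Let $0\leqslant j<k\leqslant n-1$.
Give the manifold of affine $i$-planes in $\R^n$ its usual measure: the invariant probability measure on directions, times Lebesgue measure on the orthogonal complement.
The \textbf{$(j,k)$-plane transform} $\mathcal R_{j,k}f(\zeta)$ is the integral of $f$ over the $j$-planes in the $k$-plane $\zeta$, for the measure defined in the same way inside $\zeta$.
Let $\omega_i$ be the area of the unit sphere $S^i$, with $\omega_0=2$, and let $|\xi|$ be the distance from a plane $\xi$ to the origin.

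\begin{thmx}[Affine Form]\label{thm:affine}
For $p=\frac{n+1}{k+1}$ and $q=\frac{n+1}{j+1}$,
\begin{equation*}
 \|\mathcal R_{j,k}f\|_q\leqslant
 \bigl(\omega_j^{\,k-n}\,\omega_k^{\,n-j}\,\omega_n^{\,j-k}\bigr)^{1/(n+1)}\|f\|_p,
\end{equation*}
with equality for $f(\xi)=(1+|\xi|^2)^{-(k+1)/2}$.
\end{thmx}

For $j=0$ this is the endpoint case of a conjecture of Baernstein and Loss \cite{BL}.
It was proved by Christ \cite{Ch14} for $k=n-1$ and by Drouot \cite{Dr} for all $k$, and the extremizers were classified in \cite{Ch14,Flock}.

\subsection{The Spectrum and the Pieri Rule}

Put $\tau=\frac12\dim_\R\K$ and $m=\min(j,n-k)$, and let $\cP_m$ be the set of partitions with at most $m$ parts.
The space $L^2(G_j)$ is a sum of irreducible representations $H^j_\lambda$ indexed by partitions, and $R$ vanishes on $H_\lambda^j$ unless $\lambda\in\cP_m$.
For $\lambda\in\cP_m$, the operator $R^*R$ acts on $H^j_\lambda$ by a scalar $s_\lambda^2$, with $s_\lambda\geqslant0$.
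The generalized Pochhammer symbol $[a]_\lambda$ below is defined in Section~\ref{sec:pre}.

\begin{thmx}[Monotonicity]\label{thm:mono}
For $\lambda\in\cP_m$,
\begin{equation*}
 s_\lambda^2=\frac{[j]_\lambda\,[n-k]_\lambda}{[k]_\lambda\,[n-j]_\lambda}.
\end{equation*}
If $\lambda\supsetneq\mu$, then $0<s_\lambda<s_\mu$.
The operator $R\colon L^2(G_j)\to L^2(G_k)$ is compact.
\end{thmx}

The spectrum of $R$ is known; see \cite{Gr86,Zh}.
We derive it in a form that also yields the next theorem.
Let $\Pi_E$ denote the orthogonal projection onto $E$.

\begin{definition}\label{def:iso}
A function $f\in L^1(G_j)$ is \textbf{$k$-isotropic} if
\begin{equation*}
 \int_{E\subset F}f(E)\,\Pi_E\,dE=\frac jk\,Rf(F)\,\Pi_F
 \qquad\text{for almost every }F\in G_k.
\end{equation*}
\end{definition}

\begin{thmx}[Rigidity]\label{thm:rigid}
If $f$ is $k$-isotropic, then $Rf$ is constant.
\end{thmx}

For lines and hyperplanes in $\R^n$ this is a theorem of Myroshnychenko, Ryabogin and Saroglou \cite{MRS}.

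\subsection{Ideas in the Proofs}

The approach to Theorems~\ref{thm:mono} and~\ref{thm:rigid} is taken from Chen and Sahi \cite{CS}, whose recursions extend those of Sahi \cite{Sa}.
They study generalized binomial coefficients through the commutator of a diagonal matrix with a Pieri matrix.
Such a commutator is supported on adjacent pairs of partitions, where its entries are explicit and have a known sign.
Monotonicity in the containment order is likewise checked on adjacent pairs and propagated along saturated chains.
For us the diagonal operator is $R$.
Isotropy says that $f$ is killed by a twisted commutator of $R$ with the Pieri operator, and Lemma~\ref{lem:comm} computes this commutator.
We use their method here, rather than their theorems on interpolation polynomials.

Two analytic steps lead from there to Theorem~\ref{thm:main}.
The first is that \eqref{eqn:main} holds with some finite constant.
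We deduce this from the planar estimate of Oberlin and Stein \cite{OS} by the submodularity of entropy.
Together with Theorem~\ref{thm:mono}, it shows that $\|Rf\|_{n/j}/\|f\|_p$ has a maximizer for every $p>n/k$.

The second step is that such a maximizer is $k$-isotropic.
We sum second variations over a basis of first harmonics, as Frank and Lieb \cite{FL} did for the Hardy--Littlewood--Sobolev inequality.
We work at subcritical exponents, where maximizers are automatically centered, as Hang and Wang \cite{HW} did.
Our competitors are the functions $f\circ T^{-1}$ with $T$ linear.
For these, all terms of the summed second variation cancel except one, which is the mean square of the defect in Definition~\ref{def:iso}.

\subsection{Organization of the Paper}

Section~\ref{sec:pre} collects the standard facts that we use.
Theorems~\ref{thm:mono} and~\ref{thm:rigid} are proved in Section~\ref{sec:pieri}, boundedness in Section~\ref{sec:entropy}, and Theorem~\ref{thm:main} in Section~\ref{sec:var}.
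Section~\ref{sec:app} contains the proof of Theorem~\ref{thm:affine}, further applications, and some questions.

\subsection{Related Results}

The $L^p\to L^q$ theory of the $k$-plane transform was developed in \cite{OS,Ch84}, among other papers.
Transforms between affine Grassmannians are studied in \cite{Str,Ru04}.
Complex and quaternionic versions of Busemann's inequality are given by Saroglou and Wannerer \cite{SW}.
Gressman \cite{Gre} has general curvature criteria for the endpoint boundedness of Radon-like operators, without sharp constants; we give a direct proof for $R$.
The duality between norm inequalities and entropy inequalities is due to Carlen and Cordero-Erausquin \cite{CC}.
F\"assler and Pinamonti \cite{FP} used the planar Radon estimate as the base of an induction, to prove Loomis--Whitney inequalities on Heisenberg groups.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

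Scalars act on $\K^n$ on the right and matrices on the left.
The symbol $\tr$ means the real part of the trace, and $\|X\|^2=\tr X^*X$.
The three cases are summarized in Table~\ref{table}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\K$ & $\R$ & $\mathbb C$ & $\mathbb H$\\\hline
$d=\dim_\R\K$ & $1$ & $2$ & $4$\\\hline
Jack parameter $\tau=d/2$ & $1/2$ & $1$ & $2$\\\hline
isometry group $U$ & $O(n)$ & $U(n)$ & $Sp(n)$\\\hline
\end{tabular}
\caption{The three cases}\label{table}
\end{table}

Throughout Sections~\ref{sec:pre}--\ref{sec:var} we fix $1\leqslant j<k\leqslant n-1$ and $m=\min(j,n-k)$, so that
\begin{equation*}
 m\leqslant j<k\leqslant n-m .
\end{equation*}
We write $\sigma$ for the invariant probability measure on a Grassmannian or on the manifold of flags $E\subset F$.
Thus $\int (Rf)\,g\,d\sigma=\int f(E)g(F)\,d\sigma(E,F)$.

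\subsection{The Linear Group}

Let $\cG$ be the group of $S\in GL_n(\K)$ that preserve Lebesgue measure on $\K^n$.
An element $S$ maps the $j$-dimensional subspaces of $F\in G_k$ to those of $SF$.
Its differential at $E$ acts on $\operatorname{Hom}(E,F/E)$ by $Y\mapsto SYS^{-1}$, and so has Jacobian
\begin{equation*}
 \bigl(J_S(F)/J_S(E)\bigr)^{j}J_S(E)^{-(k-j)}=J_S(F)^jJ_S(E)^{-k}.
\end{equation*}
The same computation with $F=\K^n$ gives, on every Grassmannian,
\begin{equation}\label{eqn:jac}
 \int\varphi(SE)\,J_S(E)^{-n}\,d\sigma(E)=\int\varphi\,d\sigma,\qquad S\in\cG .
\end{equation}
Define $\pi_Sf(E)=f(SE)J_S(E)^{-k}$.
Then $R\pi_Sf(F)=Rf(SF)J_S(F)^{-j}$, and hence
\begin{equation}\label{eqn:inv}
 \|\pi_Sf\|_{n/k}=\|f\|_{n/k},\qquad \|R\pi_Sf\|_{n/j}=\|Rf\|_{n/j}.
\end{equation}

\subsection{Partitions and Jack Polynomials}

We write $\lambda\supseteq\mu$ for containment of diagrams.
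If $\nu$ is obtained from $\lambda$ by adding one box, we call the pair \textbf{adjacent} and write $\nu\gtrdot\lambda$.
The \textbf{content} of the box $s$ in row $i$ and column $l$ is $c(s)=(l-1)-\tau(i-1)$, and
\begin{equation*}
 [a]_\lambda=\prod_{s\in\lambda}\bigl(a\tau+c(s)\bigr).
\end{equation*}
Every factor is positive when $\lambda\in\cP_m$ and $a\geqslant m$.

Let $P_\lambda(y)=P_\lambda(y_1,\dots,y_m;\tau)$, $\lambda\in\cP_m$, be the monic Jack polynomials; Macdonald's parameter is $\alpha=1/\tau$.
They form a homogeneous basis of the symmetric polynomials.
We need two facts about them.

\begin{enumerate}
\item[(J1)] \emph{Pieri rule} \cite[VI.6 and VI.10]{Mac}.
With $p_1=y_1+\dots+y_m$,
\begin{equation*}
 p_1P_\lambda=\sum_{\nu\in\cP_m,\ \nu\gtrdot\lambda}\psi_{\nu/\lambda}P_\nu,
 \qquad\text{where all }\psi_{\nu/\lambda}>0.
\end{equation*}
\item[(J2)] \emph{Zonal integral} \cite[Chapter XI]{FK}.
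For vectors $v=(v_1,\dots,v_m)$, let $\delta_i(v)$ be the squared distance from $v_i$ to the $\K$-span of $v_1,\dots,v_{i-1}$.
Put $\Delta_\lambda(v)=\prod_i\delta_i(v)^{\lambda_i}$.
This is a product of nonnegative powers of the leading principal minors of the Gram matrix, so it is a polynomial in $v$.
If $Y$ is a linear map defined on an $m$-dimensional inner product space $L$, and $y$ is the list of eigenvalues of $Y^*Y$, then $P_\lambda(y)/P_\lambda(1,\dots,1)$ is the average of $\Delta_\lambda(Yz_1,\dots,Yz_m)$ over the orthonormal bases $z$ of $L$.
\end{enumerate}

\subsection{Harmonic Analysis on Grassmannians}

Fix $L\in G_m$.
For a subspace $E$, let $y(E)$ be the list of the $m$ eigenvalues of $\Pi_L\Pi_E|_L$.
For a symmetric polynomial $Q$, let $Q^{(i)}$ be the function $E\mapsto Q(y(E))$ on $G_i$.
In particular $p_1^{(i)}(E)=\tr(\Pi_L\Pi_E)$.

If $m\leqslant i\leqslant n-m$, then $y(E)$ takes every value in $[0,1]^m$, up to order.
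Indeed, let $e_1,\dots,e_n$ be an orthonormal basis whose first $m$ vectors span $L$.
Take for $E$ the span of the vectors $e_a\cos\theta_a+e_{m+a}\sin\theta_a$, $a\leqslant m$, and of $i-m$ of the last $n-2m$ basis vectors.
Therefore
\begin{equation}\label{eqn:inj}
 Q\mapsto Q^{(i)}\ \text{ is injective for }m\leqslant i\leqslant n-m .
\end{equation}

The following two facts are classical; see \cite{JC,Gr86,Zh}.
\begin{enumerate}
\item[(H1)] Under $U$ we have $L^2(G_i)=\bigoplus H^i_\lambda$, where $\lambda$ runs over $\cP_{\min(i,n-i)}$.
The spaces $H^i_\lambda$ are irreducible, and $H^i_\lambda\cong H^{i'}_\mu$ if and only if $\lambda=\mu$.
The space $H^i_0$ consists of the constants.
\item[(H2)] For $\lambda\in\cP_m$, the space $H^m_\lambda$ contains $Q^{(m)}$ for a symmetric polynomial $Q$ equal to $P_\lambda$ plus terms of lower degree.
This is the spherical function, a Jacobi polynomial of type $BC$.
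\end{enumerate}

If $H^j_\lambda$ occurs and $\lambda\notin\cP_m$, then $\lambda$ has more than $n-k$ parts.
By (H1) and Schur's lemma,
\begin{equation}\label{eqn:kernel}
 RH^j_\lambda=0\qquad\text{for }\lambda\notin\cP_m .
\end{equation}

\section{Proof of Theorems~\ref{thm:mono} and~\ref{thm:rigid} via the Pieri Rule}\label{sec:pieri}

\subsection{Monotonicity}

Let $R_{a,b}$ denote the Radon transform from $G_a$ to $G_b$.
The next lemma is a form of the matrix beta integral.

\begin{lemma}\label{lem:diag}
For $m\leqslant a\leqslant b\leqslant n$ and $\lambda\in\cP_m$, we have
$R_{a,b}P^{(a)}_\lambda=\dfrac{[a]_\lambda}{[b]_\lambda}\,P^{(b)}_\lambda$.
\end{lemma}

\begin{proof}
Fix $F\in G_b$.
For $E\subset F$ we have $\Pi_E=\Pi_E\Pi_F$.
By (J2), it is therefore enough to show that
\begin{equation}\label{eqn:beta}
 \int_{E\subset F}\Delta_\lambda(\Pi_Ev)\,dE=\frac{[a]_\lambda}{[b]_\lambda}\,\Delta_\lambda(v)
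 \qquad\text{for } v\in F^m.
\end{equation}
By continuity we may take the $v_i$ linearly independent.
If $e$ is their Gram--Schmidt orthonormalization, then $\Delta_\lambda(\Pi_Ev)=\Delta_\lambda(v)\Delta_\lambda(\Pi_Ee)$.
So the left side of \eqref{eqn:beta} is $\gamma\Delta_\lambda(v)$, where $\gamma$ does not depend on $v$.

To find $\gamma$, let the real coordinates of the $v_i$ be independent centered Gaussians of variance $\frac12$.
The $\delta_i(v)$ are then independent gamma variables with shapes $(b-i+1)\tau$, so $\Delta_\lambda(v)$ has mean $[b]_\lambda$.
For each $E$, the same reasoning shows that $\Delta_\lambda(\Pi_Ev)$ has mean $[a]_\lambda$.
Hence $\gamma=[a]_\lambda/[b]_\lambda$.
\end{proof}

Apply $R_{m,j}$ to the function in (H2) and rescale.
By (H1) and Lemma~\ref{lem:diag}, for every $\lambda\in\cP_m$ there is a symmetric polynomial $\Phi_\lambda$ with
\begin{equation}\label{eqn:Phi}
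 \Phi_\lambda=P_\lambda+\text{terms of lower degree},\qquad \Phi^{(j)}_\lambda\in H^j_\lambda .
\end{equation}
Put $r_\lambda=[j]_\lambda/[k]_\lambda$ and $r'_\lambda=[n-k]_\lambda/[n-j]_\lambda$.
For an adjacent pair $\nu\gtrdot\lambda$ in $\cP_m$, with $c=c(\nu/\lambda)$, we have
\begin{equation}\label{eqn:adj}
 \frac{r_\nu}{r_\lambda}=\frac{j\tau+c}{k\tau+c}\in(0,1),\qquad
 \frac{r'_\nu}{r'_\lambda}=\frac{(n-k)\tau+c}{(n-j)\tau+c}\in(0,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The adjoint $R^*$ averages over the subspaces $F\supset E$.
Orthogonal complementation identifies it with $R_{n-k,n-j}$, and $y(E^\perp)=1-y(E)$.
So Lemma~\ref{lem:diag} shows that $R^*$ sends $P_\mu(1-y)$ on $G_k$ to $r'_\mu P_\mu(1-y)$ on $G_j$.
The polynomials $P_\mu(1-y)$ form a basis, with leading terms $(-1)^{|\mu|}P_\mu(y)$.
Hence $R^*$ does not raise degrees, and it sends $P_\lambda$ to $r'_\lambda P_\lambda$ plus lower terms.

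By Schur's lemma $R^*R$ is a scalar on $H^j_\lambda$.
Applying it to $\Phi_\lambda^{(j)}$ and comparing leading terms, by \eqref{eqn:inj}, gives $s_\lambda^2=r_\lambda r'_\lambda$.

If $\lambda\supsetneq\mu$, we multiply the ratios \eqref{eqn:adj} along a saturated chain from $\mu$ to $\lambda$ and get $0<s_\lambda<s_\mu$.
In particular, comparing $\lambda$ with its first row,
\begin{equation*}
 s_\lambda^2\leqslant\prod_{c=0}^{\lambda_1-1}\frac{j\tau+c}{k\tau+c}\longrightarrow0
 \qquad\text{as }\lambda_1\to\infty .
\end{equation*}
Only finitely many $\lambda\in\cP_m$ have a given first part, and each $H^j_\lambda$ is finite-dimensional.
With \eqref{eqn:kernel}, this shows that $R$ is compact.
\end{proof}

\subsection{Rigidity}

Define a bounded operator $\cD_L\colon L^1(G_j)\to L^1(G_k)$ by
\begin{equation*}
 \cD_Lf=R\bigl(p_1^{(j)}f\bigr)-\frac jk\,p_1^{(k)}Rf .
\end{equation*}

\begin{lemma}[Pieri Commutator]\label{lem:comm}
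For $\lambda\in\cP_m$,
\begin{equation*}
 \cD_LP^{(j)}_\lambda=\frac{k-j}{k}\,r_\lambda
 \sum_{\nu\in\cP_m,\ \nu\gtrdot\lambda}\psi_{\nu/\lambda}\,\frac{c(\nu/\lambda)}{k\tau+c(\nu/\lambda)}\,P^{(k)}_\nu .
\end{equation*}
If $\lambda\neq0$, then $\cD_L\Phi^{(j)}_\lambda\neq0$.
\end{lemma}

\begin{proof}
By (J1) and Lemma~\ref{lem:diag}, the coefficient of $P_\nu^{(k)}$ is $\psi_{\nu/\lambda}\bigl(r_\nu-\frac jkr_\lambda\bigr)$.
The formula now follows from \eqref{eqn:adj}.

The lower terms of $\Phi_\lambda$ contribute only in degrees at most $|\lambda|$.
So the displayed sum is the part of $\cD_L\Phi_\lambda^{(j)}$ of degree $|\lambda|+1$.
Let $\nu$ be obtained by adding a box to the first row of $\lambda$.
Then $c(\nu/\lambda)=\lambda_1>0$, so the coefficient of $P_\nu^{(k)}$ is positive.
We conclude by \eqref{eqn:inj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\mathcal N\subset L^1(G_j)$ be the common kernel of the operators $\cD_L$, $L\in G_m$.
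It is a closed $U$-invariant subspace.
Multiplying the identity in Definition~\ref{def:iso} by $\Pi_L$ and taking traces shows that $f\in\mathcal N$.

The component $f_\lambda$ of $f$ in $H^j_\lambda$ is an integral of translates of $f$ against a character, so $f_\lambda\in\mathcal N$.
If $f_\lambda\neq0$, then $H^j_\lambda\subset\mathcal N$ by irreducibility.
By Lemma~\ref{lem:comm}, this cannot happen for $\lambda\in\cP_m\setminus\{0\}$.
Together with \eqref{eqn:kernel}, this gives $(Rf)_\lambda=Rf_\lambda=0$ for all $\lambda\neq0$.
Hence $Rf$ is constant.
\end{proof}

\section{Boundedness via Entropy}\label{sec:entropy}

In this section we prove \eqref{eqn:main} with an unspecified constant.

\begin{proposition}\label{prop:bdd}
The operator $R\colon L^{n/k}(G_j)\to L^{n/j}(G_k)$ is bounded.
\end{proposition}

\subsection{The Planar Estimate}

For $\K=\R$ the next lemma is due to Oberlin and Stein \cite{OS}.
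We recall their argument, since we also need it over $\mathbb C$ and $\mathbb H$.

\begin{lemma}\label{lem:OS}
The operator $\mathcal Tf(b,c)=\int_\K f(a,c+ba)\,da$ is bounded from $L^{3/2}(\K^2)$ to $L^3(\K^2)$.
\end{lemma}

\begin{proof}
Let $\mathcal T_z$ be $\mathcal T$ composed with the Fourier multiplier $|\xi|^{dz}/\Gamma\bigl(d(1+z)/2\bigr)$ in the variable $c\in\K\cong\R^d$.
This is an analytic family of operators, and $\mathcal T_0=\mathcal T/\Gamma(d/2)$.

Taking Fourier transforms in $c$, we have
\begin{equation*}
 \widehat{\mathcal Tf}(b,\xi)=\int\hat f(a,\xi)\,e^{2\pi i\langle\bar b\xi,a\rangle}\,da .
\end{equation*}
The map $b\mapsto\bar b\xi$ has Jacobian $|\xi|^d$.
So Plancherel's theorem gives $\int|\widehat{\mathcal Tf}|^2\,db=|\xi|^{-d}\int|\hat f|^2\,da$, and $\mathcal T_z$ is bounded on $L^2$ for $\operatorname{Re}z=\frac12$.

The multiplier has convolution kernel $\pi^{-dz-d/2}|x|^{-d(1+z)}/\Gamma(-dz/2)$.
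This is a bounded function for $\operatorname{Re}z=-1$, so there $\mathcal T_z$ maps $L^1$ to $L^\infty$.
All bounds grow at most exponentially in $|\operatorname{Im}z|$.
Stein's interpolation theorem for analytic families \cite{St}, at $z=0$, gives the lemma.
\end{proof}

\subsection{An Entropy Inequality for Matrix Multiplication}

Let $h$ denote differential entropy.
Let $A,B,C$ be random matrices over $\K$, of sizes $v\times u$, $w\times v$ and $w\times u$, whose joint density is bounded and compactly supported.
Put $C'=C-BA$.

The class of bounded, compactly supported densities is preserved by taking marginals, by almost every conditioning, and by shears such as $C\mapsto C-BA$.
Hence all entropies below are finite.
A shear preserves the joint entropy of any collection of variables that includes the ones it involves.
We also use subadditivity and submodularity:
\begin{equation*}
 h(X,Y)\leqslant h(X)+h(Y),\qquad h(X,Y,Z)+h(Z)\leqslant h(X,Z)+h(Y,Z).
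\end{equation*}

\begin{lemma}\label{lem:entropy}
For $u,v,w\geqslant1$ there is a constant $\kappa=\kappa(u,v,w,\K)$ such that
\begin{equation*}
 (u+v+w)\,h(A,B,C)\leqslant(u+v)\,h(A,C)+(v+w)\,h(B,C')+\kappa .
\end{equation*}
\end{lemma}

\begin{proof}
Call this statement $I(u,v,w)$.
Put $H=h(A,B,C)$, $S_0=h(A,C)$ and $S_2=h(B,C')$.
We write $\preceq$ for an inequality that holds up to an additive constant depending only on the dimensions and on $\K$.

\emph{Step 1: $I(1,1,1)$ holds.}
Let $\rho,\rho_0,\rho_2$ be the densities of $(A,B,C)$, $(A,C)$ and $(B,C')$.
By Jensen's inequality,
\begin{align*}
 H-\tfrac23S_0-\tfrac23S_2
 &=\E\log\frac{\rho_0(A,C)^{2/3}\rho_2(B,C')^{2/3}}{\rho(A,B,C)}\\
 &\leqslant\log\int\mathcal T\bigl(\rho_0^{2/3}\bigr)\,\rho_2^{2/3}.
\end{align*}
Both $\rho_0^{2/3}$ and $\rho_2^{2/3}$ have norm one in $L^{3/2}$.
So the right side is bounded above, by Lemma~\ref{lem:OS}.

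\emph{Step 2: $I(w,v,u)$ implies $I(u,v,w)$.}
Apply the former to the triple $(B^*,-A^*,C'^*)$, and note that $C'^*+A^*B^*=C^*$.

\emph{Step 3: $I(u_1,v,w)$ and $I(u_2,v,w)$ imply $I(u_1+u_2,v,w)$.}
Split the columns as $A=(A_1,A_2)$ and $C=(C_1,C_2)$, and let $C_i'=C_i-BA_i$.
Put
\begin{gather*}
 T=h(A_2,C_2),\qquad V=h(B,C_2'),\\
 N=h(A_2,B,C_2),\qquad M=h(A_2,B,C_1',C_2').
\end{gather*}
Apply the first hypothesis to $(A_1,B,C_1)$ conditionally on $(A_2,C_2)$, and average.
Apply the second to $(A_2,B,C_2)$.
This gives
\begin{align*}
 (u_1+v+w)H+vT&\preceq(u_1+v)S_0+(v+w)M,\\
 (u_2+v+w)N&\preceq(u_2+v)T+(v+w)V.
\end{align*}
Submodularity gives
\begin{equation*}
 M+V\leqslant N+S_2,\qquad H+T\leqslant S_0+N.
\end{equation*}
Add these four inequalities with weights $1,\,1,\,v+w,\,u_2$.
The terms $T,V,N,M$ cancel, and $I(u_1+u_2,v,w)$ remains.

\emph{Step 4: $I(u,v_1,w)$ and $I(u,v_2,w)$ imply $I(u,v_1+v_2,w)$.}
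Let $v=v_1+v_2$.
Split the rows of $A$ and the columns of $B$, so that $BA=B_1A_1+B_2A_2$.
Let $\tilde C=C-B_1A_1$, and put
\begin{equation*}
 S_1=h(A_2,B_1,\tilde C),\qquad M_1=h(A,B_1,\tilde C),\qquad M_2=h(A_2,B,\tilde C).
\end{equation*}
Apply the hypotheses to $(A_1,B_1,C)$ given $A_2$, and to $(A_2,B_2,\tilde C)$ given $B_1$.
This gives
\begin{align*}
 (u+v_1+w)M_1+v_1h(A_2)&\preceq(u+v_1)S_0+(v_1+w)S_1,\\
 (u+v_2+w)M_2+v_2h(B_1)&\preceq(u+v_2)S_1+(v_2+w)S_2.
\end{align*}
Since $M_1=h(A,B_1,C)$ and $M_2=h(A_2,B,C')$, subadditivity gives
\begin{equation*}
 M_1\leqslant S_0+h(B_1),\qquad M_2\leqslant S_2+h(A_2).
\end{equation*}
Adding these four inequalities with weights $1,\,1,\,v_2,\,v_1$, we get
\begin{equation*}
 (u+v+w)(M_1+M_2-S_1)\preceq(u+v)S_0+(v+w)S_2 .
\end{equation*}
Finally $H\leqslant M_1+M_2-S_1$ by submodularity.

Steps 1 and 3 give $I(u,1,1)$ for all $u$, and Step 2 then gives $I(1,1,w)$.
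Step 3 gives $I(u,1,w)$, and Step 4 gives $I(u,v,w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bdd}]
Take $(u,v,w)=(j,k-j,n-k)$.
In $\K^u\oplus\K^v\oplus\K^w$ consider the subspaces
\begin{equation*}
 E=\{(x,Ax,Cx)\},\qquad F=\{(x,x',C'x+Bx')\}.
\end{equation*}
Then $E\subset F$ if and only if $C'=C-BA$.
So $(A,C)$, $(B,C')$ and $(A,B,C)$ are local coordinates on $G_j$, on $G_k$ and on the flag manifold.
In these coordinates the invariant measures have smooth positive densities.
Let $Q$ be the closed unit ball in the coordinates $(A,B,C)$.
Finitely many $U$-translates of $Q$ cover the flag manifold.
By duality, it therefore suffices to prove
\begin{equation*}
 Z\coloneqq\int_Qf(A,C)\,g(B,C')\,dA\,dB\,dC\leqslant e^{\kappa/n}\|f\|_{n/k}\|g\|_{n/(n-j)}
\end{equation*}
for bounded, compactly supported $f,g\geqslant0$, with norms taken for Lebesgue measure.

Assume $Z>0$, and give $(A,B,C)$ the density $\mathbf 1_Qfg/Z$.
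Then
\begin{equation*}
 \log Z=h(A,B,C)+\E\log f+\E\log g .
\end{equation*}
Jensen's inequality gives
\begin{align*}
 \tfrac kn\,h(A,C)+\E\log f&\leqslant\log\|f\|_{n/k},\\
 \tfrac{n-j}n\,h(B,C')+\E\log g&\leqslant\log\|g\|_{n/(n-j)} .
\end{align*}
Combining these with Lemma~\ref{lem:entropy} proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} via the Second Variation}\label{sec:var}

In this section $q=n/j$ and $n/k\leqslant p<\infty$.
Let $N_p$ be the norm of $R\colon L^p\to L^q$.
It is finite by Proposition~\ref{prop:bdd}, and $N_p\geqslant1$ because $R1=1$.

A \textbf{maximizer} is a function $f\geqslant0$ with $\|f\|_p=1$ and $\|Rf\|_q=N_p$.
It is \textbf{centered} if
\begin{equation*}
 \int f(E)^p\,\Pi_E\,d\sigma(E)=\frac jn\,I .
\end{equation*}

\subsection{The Inequality}

\begin{lemma}\label{lem:exist}
If $p>n/k$, then a maximizer exists.
\end{lemma}

\begin{proof}
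We show that $R\colon L^p\to L^q$ is compact.
Let $\|f\|_p\leqslant1$ and $M>0$.
Write $f=f'+f''$, with $f'=f\,\mathbf 1_{\{|f|\leqslant M\}}$.
By Theorem~\ref{thm:mono}, the functions $Rf'$ form a precompact set in $L^2$.
They are bounded by $M$, so they also form a precompact set in $L^q$.
Moreover $\|f''\|_{n/k}\leqslant M^{1-pk/n}$.
By Proposition~\ref{prop:bdd}, $\|Rf''\|_q$ is therefore uniformly small when $M$ is large.
This proves compactness.
A weak limit point of a nonnegative maximizing sequence in the unit sphere of $L^p$ is then a maximizer.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $f$ be a maximizer.
If $p=n/k$, assume in addition that $f$ is centered.
Then $f$ is $k$-isotropic.
\end{proposition}

\begin{proof}
Let $(E,F)$ be a random flag with law
\begin{equation*}
 N_p^{-q}\,f(E)\,Rf(F)^{q-1}\,d\sigma(E,F).
\end{equation*}
The marginal density of $F$ is $(Rf/N_p)^q$.
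For a bounded function $Y$ of $E$ we have $\E[Y\mid F]=R(fY)/Rf$.
Hence
\begin{equation*}
 \|R(fe^Y)\|_q^q=N_p^q\,\E\bigl[(\E[e^Y\mid F])^q\bigr].
\end{equation*}
Taylor expansion gives, as $\|Y\|_\infty\to0$,
\begin{equation}\label{eqn:taylor}
 \log\frac{\|R(fe^Y)\|_q}{N_p}
 =\E Y+\frac12\Var Y+\frac{q-1}2\Var\E[Y\mid F]+O(\|Y\|_\infty^3).
\end{equation}
The left side is at most $\log\|fe^Y\|_p$.
Replacing $Y$ by $tY$ and comparing terms of first order in $t$, we get $\E Y=\int Yf^p\,d\sigma$.
So the marginal density of $E$ is $f^p$.

\emph{Step 1: the competitors.}
For $T\in\cG$ we have $\pi_T(f\circ T^{-1})=fJ_T^{-k}$.
By \eqref{eqn:inv} and \eqref{eqn:jac}, the inequality $\|R(f\circ T^{-1})\|_q\leqslant N_p\|f\circ T^{-1}\|_p$ reads
\begin{equation}\label{eqn:test}
 \log\frac{\|R(fJ_T^{-k})\|_q}{N_p}\leqslant\frac1p\log\E\bigl[J_T(E)^{-n}\bigr].
\end{equation}
Take $T=e^{tX/2}$, where $X$ is Hermitian with $\tr X=0$.
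Then $J_T(E)^2$ is the real determinant of $\Pi_Ee^{tX}|_E$.
Hence, uniformly in $E$,
\begin{equation}\label{eqn:logJ}
 \log J_T(E)=\tau\Bigl(t\,\varphi_X(E)+\frac{t^2}2\chi_X(E)\Bigr)+O(t^3),
\end{equation}
where
\begin{equation*}
 \varphi_X(E)=\tr(X\Pi_E),\qquad \chi_X(E)=\|(I-\Pi_E)X\Pi_E\|^2 .
\end{equation*}

\emph{Step 2: first order.}
Both sides of \eqref{eqn:test} vanish at $t=0$, and $t$ may have either sign.
So the terms of first order agree, which means that $(k-n/p)\,\E\varphi_X=0$.
If $p>n/k$ this gives $\E\varphi_X=0$.
If $p=n/k$ the same holds because $f$ is centered.

\emph{Step 3: second order.}
By \eqref{eqn:taylor} and \eqref{eqn:logJ}, the terms of second order in \eqref{eqn:test} give
\begin{multline}\label{eqn:second}
 -k\tau\,\E\chi_X+k^2\tau^2\Bigl(\E\varphi_X^2+(q-1)\,\E\bigl[\E[\varphi_X\mid F]^2\bigr]\Bigr)\\
 \leqslant\frac1p\bigl(-n\tau\,\E\chi_X+n^2\tau^2\,\E\varphi_X^2\bigr).
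\end{multline}
We sum this over an orthonormal basis of the real space of Hermitian matrices $X$ with $\tr X=0$.
Put $V=j(n-j)/n$.
For every $E$,
\begin{equation*}
 \sum_X\varphi_X(E)^2=\Bigl\|\Pi_E-\frac jnI\Bigr\|^2=V,\qquad
 \sum_X\chi_X(E)=\frac{d\,j(n-j)}2=n\tau V .
\end{equation*}
The second identity holds because $\operatorname{Hom}(E,E^\perp)$ has real dimension $d\,j(n-j)$, and an off-diagonal block is counted twice in $\|X\|^2$.

Now define
\begin{equation*}
 D(F)=\E[\Pi_E\mid F]-\frac jk\,\Pi_F .
\end{equation*}
Since $E\subset F$, we have $\tr D=\tr(D\Pi_F)=0$.
Therefore
\begin{equation*}
 \sum_X\E[\varphi_X\mid F]^2=\Bigl\|\frac jk\Pi_F-\frac jnI+D\Bigr\|^2=\frac{j^2(n-k)}{kn}+\|D\|^2 .
\end{equation*}
The right side of \eqref{eqn:second} sums to $0$.
Since $q-1=(n-j)/j$, the left side sums to
\begin{equation*}
 \tau^2V\bigl(-kn+k^2+k(n-k)\bigr)+k^2\tau^2(q-1)\,\E\|D\|^2
 =k^2\tau^2(q-1)\,\E\|D\|^2 .
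\end{equation*}
Hence $D(F)=0$ for almost every $F$ with $Rf(F)>0$.
For such $F$ this is the identity in Definition~\ref{def:iso}.
Where $Rf(F)=0$, both sides of that identity vanish because $f\geqslant0$.
\end{proof}

\begin{corollary}\label{cor:const}
Under the hypotheses of Proposition~\ref{prop:iso}, we have $N_p=1$ and $f=1$ almost everywhere.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rigid}, $Rf$ is constant, and the constant must be $\int f\,d\sigma$.
So
\begin{equation*}
 1\leqslant N_p=\|f\|_1\leqslant\|f\|_p=1 .
\end{equation*}
Since $p>1$, the equality $\|f\|_1=\|f\|_p$ forces $f$ to be constant.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exist} and Corollary~\ref{cor:const}, we have $\|Rf\|_q\leqslant\|f\|_p$ for every $p>n/k$.
For bounded $f$, let $p$ decrease to $n/k$ to obtain \eqref{eqn:main}.
The general case follows by applying monotone convergence to $|f|$.
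\end{proof}

\subsection{The Cases of Equality}

Now let $p=n/k$.
The next lemma is a standard centering argument.

\begin{lemma}\label{lem:center}
If $f$ is a maximizer, then $\pi_Sf$ is a centered maximizer for some $S\in\cG$.
\end{lemma}

\begin{proof}
Let $\mu=f^p\sigma$, and consider the continuous function $\Lambda(S)=\int\log J_S\,d\mu$ on $\cG$.
We first show that it attains its minimum.

Write $S=U_1\operatorname{diag}(e^{a_1},\dots,e^{a_n})U_2$, where $U_1,U_2\in U$, $a_1\geqslant\dots\geqslant a_n$ and $\sum a_i=0$.
Let $\gamma(E)$ be the Jacobian of the projection of $E$ onto the first $j$ coordinates.
It is positive for almost every $E$.
We have
\begin{equation*}
 J_S(E)\geqslant e^{d(a_1+\dots+a_j)}\gamma(U_2E),\qquad
 J_S(E)\geqslant e^{-dj|a_n|},\qquad
 a_1+\dots+a_j\geqslant\frac{j|a_n|}{n-1}.
\end{equation*}
Let $\eta=1/(2n)$.
Since $\mu$ is absolutely continuous, there is $\varepsilon\in(0,1)$ such that $\mu\{E:\gamma(U_2E)<\varepsilon\}\leqslant\eta$ for all $U_2$.
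Using the second bound on this set and the first bound off it, we get
\begin{equation*}
 \Lambda(S)\geqslant dj\,|a_n|\Bigl(\frac{1-\eta}{n-1}-\eta\Bigr)+\log\varepsilon
 =\frac{dj\,|a_n|}{2(n-1)}+\log\varepsilon .
\end{equation*}
This tends to infinity as $S$ leaves compact subsets of $\cG$.
So $\Lambda$ has a minimum point $S_0$.

We have $J_{TS_0}(E)=J_T(S_0E)J_{S_0}(E)$.
By \eqref{eqn:logJ} and minimality, $\int\varphi_X(S_0E)\,d\mu(E)=0$ for every Hermitian $X$ with $\tr X=0$.
By \eqref{eqn:jac}, the image of $\mu$ under $S_0$ is $(\pi_Sf)^p\sigma$, with $S=S_0^{-1}$.
Thus $\pi_Sf$ is centered, and it is a maximizer by \eqref{eqn:inv}.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:main}]
Rescaling $S$ changes $J_S$ by a constant factor, so we may take $S\in\cG$.
Then $J_S^{-k}=\pi_S1$ gives equality, by \eqref{eqn:inv}.

Conversely, suppose that equality holds for $f$, with $\|f\|_p=1$.
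Since $|Rf|\leqslant R|f|$, the function $|f|$ is a maximizer.
By Lemma~\ref{lem:center} and Corollary~\ref{cor:const}, there is $S\in\cG$ such that $g=\pi_Sf$ has $|g|=1$.
Then $|Rg|\leqslant1$ and $\|Rg\|_q=1$, so $|Rg|=1$ almost everywhere.
Hence $\|Rg\|_2=\|g\|_2$.
Theorem~\ref{thm:mono} gives $s_\lambda<1$ for $\lambda\neq0$, so by \eqref{eqn:kernel} $g$ is a constant $c$.
Therefore $f=c\,J_{S^{-1}}^{-k}$.
\end{proof}

\section{Applications and Future Extensions}\label{sec:app}

\subsection{Affine Grassmannians}

We use the standard correspondence between affine planes in $\R^n$ and subspaces of $\R^{n+1}$; see \cite{Ru04}.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
For an affine $i$-plane $\xi\subset\R^n$, let $\hat\xi$ be the span of $\xi\times\{1\}$ in $\R^{n+1}$.
Under this correspondence, the invariant probability measure on $(i+1)$-dimensional subspaces is
\begin{equation*}
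 \frac{\omega_i}{\omega_n}\,(1+|\xi|^2)^{-(n+1)/2}\,d\xi .
\end{equation*}
Let $\zeta$ be a $k$-plane.
Then $\zeta\times\{1\}$ is a hyperplane in $\hat\zeta$, at distance $(1+|\zeta|^2)^{1/2}$ from the origin.
After rescaling, the same formula shows that the invariant probability measure on the $(j+1)$-dimensional subspaces of $\hat\zeta$ is
\begin{equation*}
 \frac{\omega_j}{\omega_k}\,(1+|\zeta|^2)^{(j+1)/2}(1+|\xi|^2)^{-(k+1)/2}\,d_\zeta\xi ,
\end{equation*}
where $d_\zeta\xi$ is the measure on the $j$-planes in $\zeta$.

Write $f(\xi)=(1+|\xi|^2)^{-(k+1)/2}g(\hat\xi)$.
Then
\begin{equation*}
 \mathcal R_{j,k}f(\zeta)=\frac{\omega_k}{\omega_j}\,(1+|\zeta|^2)^{-(j+1)/2}\,Rg(\hat\zeta),
\end{equation*}
and consequently
\begin{equation*}
 \|f\|_p=\Bigl(\frac{\omega_n}{\omega_j}\Bigr)^{1/p}\|g\|_p,\qquad
 \|\mathcal R_{j,k}f\|_q=\frac{\omega_k}{\omega_j}\Bigl(\frac{\omega_n}{\omega_k}\Bigr)^{1/q}\|Rg\|_q .
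\end{equation*}
Now apply Theorem~\ref{thm:main} with $(j+1,k+1,n+1)$ in place of $(j,k,n)$.
The function $g=1$ gives equality, and all extremizers are given by $g=cJ_S^{-(k+1)}$ with $S\in GL_{n+1}(\R)$.
\end{proof}

\subsection{All Exponents}

We return to general $\K$ and $1\leqslant j<k\leqslant n-1$.

\begin{theorem}
For $1\leqslant p,q\leqslant\infty$, the following statements are equivalent:
\begin{enumerate}
\item $R\colon L^p(G_j)\to L^q(G_k)$ is bounded.
\item $R\colon L^p(G_j)\to L^q(G_k)$ has norm one.
\item $\dfrac{n-j}p-\dfrac{n-k}q\leqslant k-j$ and $\dfrac jp\leqslant\dfrac kq$.
\end{enumerate}
\end{theorem}

\begin{proof}
The points $(1/p,1/q)$ that satisfy (3) form the convex hull of $(0,0)$, $(0,1)$, $(1,1)$ and $(k/n,j/n)$.
The norm is one at the first three points because $R$ is an averaging operator, and at the last by Theorem~\ref{thm:main}.
So (3) implies (2) by the Riesz--Thorin theorem.
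Clearly (2) implies (1).

Assume (1), and fix $E_0\in G_j$.
Let $f$ and $g$ be the indicator functions of
\begin{equation*}
 \{E:\|\Pi_E-\Pi_{E_0}\|\leqslant\varepsilon\}\qquad\text{and}\qquad\{F:\|(I-\Pi_F)\Pi_{E_0}\|\leqslant\varepsilon\}.
\end{equation*}
For small $\varepsilon$, these sets have measures comparable to $\varepsilon^{dj(n-j)}$ and $\varepsilon^{dj(n-k)}$.
If $f(E)=1$ and $F\supset E$, then $g(F)=1$.
Hence $\int(Rf)g\,d\sigma=\int f\,d\sigma$.
By H\"older's inequality and (1), letting $\varepsilon\to0$ gives
\begin{equation*}
 n-j\geqslant\frac{n-j}p+(n-k)\Bigl(1-\frac1q\Bigr),
\end{equation*}
which is the first condition in (3).
The same argument for $R^*$, identified with $R_{n-k,n-j}$, gives the second.
\end{proof}

\subsection{Flag Manifolds and Sections of Bodies}

\begin{theorem}
Let $0=j_0<j_1<\dots<j_s<j_{s+1}=n$, and put $p_i=n/(j_{i+1}-j_{i-1})$.
For measurable functions $f_i\geqslant0$ on $G_{j_i}$,
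\begin{equation*}
 \int_{E_1\subset\dots\subset E_s}\prod_{i=1}^sf_i(E_i)\,d\sigma\leqslant\prod_{i=1}^s\|f_i\|_{p_i}.
\end{equation*}
Equality holds for $f_i=J_S^{-n/p_i}$, for every $S\in GL_n(\K)$.
\end{theorem}

\begin{proof}
Put $g_1=f_1$ and $g_{i+1}=f_{i+1}\,R_{j_i,j_{i+1}}g_i$.
The integral is $\|g_s\|_1$.
H\"older's inequality and Theorem~\ref{thm:main} give
\begin{equation*}
 \|g_{i+1}\|_{n/j_{i+2}}\leqslant\|f_{i+1}\|_{p_{i+1}}\|R_{j_i,j_{i+1}}g_i\|_{n/j_i}
 \leqslant\|f_{i+1}\|_{p_{i+1}}\|g_i\|_{n/j_{i+1}},
\end{equation*}
and the inequality follows by induction.
For the stated functions $g_i=J_S^{-j_{i+1}}$, and both steps are equalities.
\end{proof}

Taking $\K=\R$ and $f(E)=\operatorname{vol}_j(M\cap E)^k$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}
For every bounded Borel set $M\subset\R^n$,
\begin{equation*}
 \int_{G_k}\Bigl(\int_{E\subset F}\operatorname{vol}_j(M\cap E)^k\,dE\Bigr)^{n/j}d\sigma(F)
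 \leqslant\Bigl(\int_{G_j}\operatorname{vol}_j(M\cap E)^n\,d\sigma(E)\Bigr)^{k/j},
\end{equation*}
with equality for ellipsoids centered at the origin.\qed
\end{corollary}

Up to normalization and powers, the inner integral on the left is the $j$th dual affine quermassintegral of the section $M\cap F$, and the integral on the right is that of $M$.

\subsection{Further Questions}

Our proof identifies the extremizers but gives no stability estimate.
Lemma~\ref{lem:comm} is quantitative, and it would be interesting to use it to bound the deficit in \eqref{eqn:main} from below by a distance to the extremizers.

One may also ask for the sharp inequalities for the cosine transforms on $G_j$, whose spectra are again ratios of Pochhammer symbols \cite{Zh}.
The proof of Proposition~\ref{prop:iso} does not apply to them as it stands, because it uses the fact that $\tr(\Pi_E\Pi_F)$ is constant on the support of the kernel.

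\end{document}
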